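\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}
\title{Exact Curvature and Wall Crossing for Abelian and
Nonabelian Fayet Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the scalar curvature of the Hessian metric of the $D$-term
potential for $U(1)^r$ with an arbitrary charge matrix, and for $U(N)$
with any number of fundamental and antifundamental scalars. The case of
a single $U(1)$ proves a conjecture of Bellucci and Tiwari and fixes its
unknown integers. For $U(1)^r$ we find all poles of the curvature with
their exact orders, classify the models of complex scalars with
vanishing curvature, and prove that the determinant of the metric
detects exactly the phase boundaries in the Fayet parameters. For any
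gauge group and superpotential, the leading curvature singularity at a
supersymmetric vacuum is given by $P^{-1/3}\nabla^2P^{1/3}$, where $P$ is
an explicit determinant, provided that $P\neq0$. For abelian $D$-terms we
prove that $P$ is a nonzero polynomial at every vacuum of every phase.
\end{abstract}

\noindent{\bf Keywords}: Wall Crossing, Hessian Metrics, Fayet Model,
$D$-term Potential, Vacuum Moduli.

\section{Introduction}

Wall crossing has a simple local model in supersymmetric gauge theory.
When a Fayet parameter \cite{FI} passes through a critical value, the
space of vacua changes or disappears. This mechanism organizes the phases
of linear sigma models \cite{Witten} and describes the decay of BPS
states \cite{decay}. In statistical physics, instabilities are often
studied through the metric given by the Hessian of a potential, whose
curvature typically diverges at critical points and on spinodal lines
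\cite{thermo}.

Bellucci and Tiwari brought the two subjects together \cite{BT1,BT2}. For
$V=(\sum_{I=1}^m q_Ix_I^2+b)^2$ they computed the scalar curvature at
$m=2,4,6$. From these cases they conjectured in \cite{BT2} that for all $m$
\begin{equation}\label{conj}
R=-{\rm const}\cdot
\frac{(\sqrt V-b)(\alpha\sqrt V+\beta b)}{V(3\sqrt V-2b)^2},
\qquad \alpha,\beta\in\mathbb Z ,
\end{equation}
leaving $\alpha,\beta$ to be determined phenomenologically. They also
proposed $V=0$ and $V=4b^2/9$ as the transition lines of $U(1)^r$ models,
although their potential contains only one $D$-term.

Several related geometries are known. Totaro \cite{Totaro} treats
homogeneous potentials, which here means $b=0$. Khan, Zhang and Zheng
\cite{KZZ} give the inverse metric and the third derivatives of a
rotationally symmetric potential, from which the case of one $D$-term
could also be extracted. The curvature of the Kubo--Mori metric, a Hessian
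metric on positive matrices, is known as a triple sum over eigenvalues
\cite{KM}. To our knowledge, coupled $D$-terms with Fayet parameters have
not been treated.

Here we first prove (\ref{conj}), which is a short calculation. Our main
results go beyond one $D$-term. They are the exact curvatures (\ref{Rab})
and (\ref{RUN}) for $U(1)^r$ and $U(N)$, the complete list (\ref{den}) of
abelian poles, the vacuum law (\ref{vac}) for general gauge groups and
superpotentials, and a criterion for abelian phase boundaries in terms of
the metric. We end by classifying the abelian models of complex scalars
with $R=0$. The whole discussion is classical, with canonical kinetic
terms.

\section{Gauged Moduli Configurations}

An abelian configuration consists of $m$ real scalars $x_I$ with nonzero
charge vectors $Q_I$ spanning $\RR^r$, and a Fayet vector $b\in\RR^r$. Its
potential is
\begin{equation}\label{Vab}
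V=|D|^2,\qquad D=b+\sum_{I=1}^mQ_Ix_I^2 .
\end{equation}
Gauge couplings and constant kinetic mixing are absorbed in the Euclidean
product on $\RR^r$. A complex scalar counts as two real scalars of equal
charge. Supersymmetric vacua, $D=0$, exist when $-b$ lies in the cone of
the charges. The \emph{phase boundaries} \cite{Witten} are the values of
$b$ for which $-b$ is a nonnegative combination of charges that span a
proper subspace.

Let $e_1,\dots,e_p$ be unit vectors along the distinct lines $\RR Q_I$.
Let $\Lambda_i$ label the $m_i$ scalars whose charges lie on the $i$-th
line, and write $Q_I=q_Ie_i$ for $I\in\Lambda_i$. The $q_I$ may have either
sign, so both the marginal and the threshold configurations of \cite{BT2}
are included. We put
\begin{equation}
k_i=m_i-1,\qquad s_i=\sum_{I\in\Lambda_i}q_Ix_I^2,\qquad
d_i=e_i\cdot D,\qquad G_{ij}=e_i\cdot e_j .
\end{equation}
Thus $D=b+\sum_is_ie_i$. We call the configuration \emph{connected} if its
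charges cannot be split into two mutually orthogonal families. In general
the metric is a product over connected components, and the curvatures add.

The nonabelian configuration has a complex $N\times N_f$ matrix $\Phi$ of
scalars, a real Fayet parameter $b$, and
\begin{equation}\label{VUN}
V=\tr\,(\Phi\eta\Phi^\dagger+b)^2,\qquad \eta=\diag(\pm1,\dots,\pm1).
\end{equation}
Columns with sign $+1$ are fundamentals of $U(N)$, and columns with sign
$-1$ are conjugates of antifundamentals.

\section{Intrinsic Geometry}

Let $g=\partial^2V$ and $C=\partial^3V$ in the linear coordinates $x_I$.
Where $\det g\ne0$, the curvature tensor is
$R_{IJKL}=\frac14g^{AB}(C_{ILA}C_{JKB}-C_{IKA}C_{JLB})$, see for example
\cite{Totaro}. Hence
\begin{equation}\label{basic}
4R=|C|^2-|\theta|^2,\qquad
\theta_K=g^{IJ}C_{IJK}=\partial_K\log|\det g| .
\end{equation}
The squares denote full contractions with $g^{-1}$, which may be
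indefinite. The sign convention agrees with \cite{BT2}. By a \emph{wall} we
mean a hypersurface on which $R$ has a pole.

For (\ref{Vab}), with primes denoting derivatives in $x$,
\begin{align}
g(X,Y)&=2\sum_id_i\,s_i''(X,Y)+2\sum_{i,j}G_{ij}\,s_i'(X)s_j'(Y),
\label{gab}\\
C(X,Y,Z)&=2\sum_{i,j}G_{ij}\,s_i''(X,Y)s_j'(Z)+\text{cyclic in }X,Y,Z .
\nonumber
\end{align}
Suppose that all $s_i$ and $d_i$ are nonzero. Let $n_i$ be the radial vector
with components $x_I/2s_i$ for $I\in\Lambda_i$ and zero otherwise. Let
$T_i$ be the $k_i$-dimensional space of vectors supported on $\Lambda_i$ and
annihilated by $s_i'$. Then $s_j'(n_i)=\delta_{ij}$,
$s_i''(n_i,n_i)=1/2s_i$ and $s_i''(n_i,T_i)=0$. So the $T_i$ are orthogonal
to each other and to all $n_j$, and
\begin{equation}\label{frame}
\begin{aligned}
g(n_i,n_j)&=\delta_{ij}\,d_i/s_i+2G_{ij},\\
C(n_i,n_j,n_l)&=\delta_{ij}\,G_{il}/s_i+\text{cyclic in }i,j,l,\\
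C(t,t',n_j)&=G_{ij}\,g(t,t')/d_i\qquad(t,t'\in T_i).
\end{aligned}
\end{equation}
All other components of $C$ vanish.

\subsection{$U(1)$ Fluctuations}

For $r=1$ there is one line of charges. Put $k=m-1$, $s=D-b$ and
$E=D+2s=3D-2b$. From (\ref{frame}),
\begin{equation}
|C|^2=\frac{9s}{E^3}+\frac{3ks}{ED^2},\qquad
|\theta|^2=\frac sE\Big(\frac3E+\frac kD\Big)^2 .
\end{equation}
Subtracting, we find for every $m$ and all nonzero charges
\begin{equation}\label{R1}
R=-\frac{m-1}{4}\,
\frac{(D-b)\,[\,3(m-2)D-2(m-4)b\,]}{D^2(3D-2b)^2}.
\end{equation}
This proves (\ref{conj}), with $\sqrt V$ read as the signed quantity $D$.
In lowest terms,
\begin{equation}
\alpha=\frac{3(m-2)}{\gcd(m+2,12)},\qquad
\beta=-\frac{2(m-4)}{\gcd(m+2,12)} .
\end{equation}
For $m=2,4,6$ we recover the pairs $(0,1)$, $(1,0)$, $(3,-1)$ of
\cite{BT2}. The integers depend only on the number of scalars, so they are
not free parameters.

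\subsection{$U(1)^r$ Fluctuations}

By (\ref{gab}), $g$ is the matrix $\diag(4Q_I\cdot D)$ plus a term of rank
at most $r$. The identity $\det(1+XY)=\det(1+YX)$ gives
\begin{equation}\label{det}
\frac{\det g}{\prod_I4q_I}
=\prod_id_i^{m_i}\,\det\Big(1+2\sum_i\frac{s_i\,e_ie_i^{T}}{d_i}\Big)
=\Delta\prod_id_i^{k_i},
\end{equation}
where, with $G_S$ the principal submatrix on $S\subset\{1,\dots,p\}$,
\begin{equation}\label{Delta}
\Delta=\det(d_i\delta_{ij}+2s_iG_{ij})
=\sum_S2^{|S|}\det G_S\prod_{i\in S}s_i\prod_{j\notin S}d_j .
\end{equation}

\emph{For every fixed $b$, $\Delta$ is a nonzero polynomial in $s$.} To see
this, put $s_j=t^{p+1-j}$. Divide row $j$ by $s_l$, where $l\le j$ is the
least index with $G_{jl}\ne0$, and let $t\to\infty$. If $l<j$, only the
diagonal entry survives, with value $G_{jl}$. If $l=j$, the entries left of
the diagonal vanish and the diagonal entry tends to $3G_{jj}$. The limit is
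triangular and invertible. The argument uses only that the $e_j$ are
nonzero. In particular, $g$ is generically nondegenerate.

Define the $p\times p$ matrices
\begin{equation}
\Gamma=\big(\diag(d_i/s_i)+2G\big)^{-1},\qquad
B=\Gamma G,\qquad W=G\Gamma G .
\end{equation}
Taking the trace of (\ref{frame}), we see that $\theta$ vanishes on each
$T_i$ and that
\begin{equation}
\theta_j:=\theta(n_j)=\frac{2B_{jj}}{s_j}
+\sum_i\Big(\frac{\Gamma_{ii}}{s_i}+\frac{k_i}{d_i}\Big)G_{ij}.
\end{equation}
In $|C|^2$, the three terms of $C(n_i,n_j,n_l)$ give three equal squares and
six equal cross terms. The component $C(t,t',n_j)$ occurs in three
orderings. We obtain the curvature of an arbitrary abelian configuration,
\begin{equation}\label{Rab}
4R=3\sum_{i,j}
\frac{\Gamma_{ij}(\Gamma_{ij}W_{ij}+2B_{ij}B_{ji})}{s_is_j}
+3\sum_i\frac{k_iW_{ii}}{d_i^2}-\sum_{i,j}\theta_i\Gamma_{ij}\theta_j .
\end{equation}

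The matrix $(\Gamma_{ij}/s_i)$ is the inverse of
$(d_i\delta_{ij}+2G_{ij}s_j)$. Hence (\ref{Rab}) extends to $s_i=0$, and its
only possible poles are at $\Delta=0$ and $d_i=0$. It simplifies on the
following slices. Let $J$ label mutually orthogonal lines, and set $s_j=0$
for $j\notin J$. The last matrix is then triangular, with diagonal entries
$E_i=d_i+2s_i$ for $i\in J$ and $d_j$ for $j\notin J$. The only nonzero
entries of $\Gamma$ are $\Gamma_{ii}=s_i/E_i$, $i\in J$. Therefore
$\Delta=\prod_{i\in J}E_i\prod_{j\notin J}d_j$ and
\begin{equation}\label{slice}
4R=\sum_{i\in J}\frac{s_i}{E_i}
\Big[3\sum_j\frac{\kappa_jG_{ij}^2}{d_j^2}-\Theta_i^2
-\frac{6\Theta_i}{E_i}\Big],\qquad
\Theta_i=\sum_j\frac{\kappa_jG_{ij}}{d_j}.
\end{equation}
Here $\kappa_j=m_j-1$ for $j\in J$, and $\kappa_j=m_j$ otherwise.

We can now determine all walls. \emph{Let the configuration be connected,
with $m\ge2$, and regard $R$ as a rational function of $(s,b)$. Then
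$\Delta$ is irreducible, and the denominator of $R$ in lowest terms is}
\begin{equation}\label{den}
\Delta^2\prod_id_i^{\nu_i},\qquad
\nu_i=\begin{cases}0,&m_i=1,\\1,&m_i=4,\\2,&\text{otherwise}.\end{cases}
\end{equation}
\emph{At each point of $d_i=0$ where $\Delta$ and the other $d_j$ are
nonzero,}
\begin{equation}\label{res}
\lim d_i^2R=-\tfrac18(m_i-1)(m_i-4).
\end{equation}
The proof has four steps. We use $(s,D)$ as independent variables.

(i) The polynomial $\Delta$ has degree one in each $s_i$, so in a
factorization each $s_i$ occurs in only one factor. A factor free of all
$s_i$ divides every $\prod_{j\ne i}d_j$, and is therefore constant. If $s_i$
and $s_j$ occur in different factors, then
$\Delta\,\partial_{s_i}\partial_{s_j}\Delta
=\partial_{s_i}\Delta\,\partial_{s_j}\Delta$. At $s=0$ this reads
$G_{ij}=0$. By connectedness, $\Delta$ is irreducible.

(ii) At $d_i=0$ the $i$-th column of $\Gamma^{-1}$ is twice that of $G$. Thus
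$B_{ji}=\delta_{ij}/2$ and $W_{ii}=1/2$. The coefficient of $d_i^{-2}$ in
(\ref{Rab}) is $k_i(3-k_i)W_{ii}$. This proves (\ref{res}), without using
connectedness. If $k_i=0$, no negative power of $d_i$ occurs.

(iii) The terms of (\ref{Rab}) that are cubic in $\Gamma$ are the two
contractions (\ref{basic}) of $C(n_i,n_j,n_l)$. At a generic complex zero of
$\Delta$, the matrix $\Delta\Gamma$ is proportional to the adjugate of a
singular symmetric matrix, so it has the form $uu^T$. Both contractions then
give $C(u,u,u)^2$, and they cancel. The pole along $\Delta=0$ thus has order
at most two.

(iv) It remains to exclude further cancellations. Take $J=\{i\}$ in
(\ref{slice}). The linear forms $E_i,d_1,\dots,d_p$ in $(s_i,D)$ are pairwise
nonproportional. The coefficient of $E_i^{-2}$ at $E_i=0$ is $3d_i\Theta_i$.
It is nonzero, because the functions $1/d_j$ are linearly independent and
some $\kappa_jG_{ij}\ne0$. So the order along $\Delta=0$ is two. If $m_i=4$,
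the residue of (\ref{slice}) at $d_i=0$ is
$-9/(2s_i)-3\sum_{j\ne i}m_jG_{ij}/d_j$, which is nonzero. So $\nu_i=1$, and
(\ref{den}) is proved.

Cancellations can occur when $b$ is specialized, as (\ref{R1}) shows for
$m=2$, $b=0$. For (\ref{res}) we can say exactly when. On $d_i=0$, row
reduction gives $\Delta=2s_i\Delta'$. Here $\Delta'$ is the determinant in
(\ref{Delta}) for the projections of $b$ and of the other $e_j$ to
$e_i^\perp$, and $s_i=-e_i\cdot b-\sum_{j\ne i}G_{ij}s_j$. We showed above
that $\Delta'$ is a nonzero polynomial. Hence, \emph{for every fixed $b$, the
limit (\ref{res}) holds generically on the hyperplane $d_i=0$ in $s$-space,
unless $e_i$ is orthogonal to $b$ and to all other $e_j$.}

The lines $V=0$ and $V=4b^2/9$ of \cite{BT2} are thus replaced by the
hyperplanes $Q_I\cdot D=0$ and the hypersurface $\Delta=0$. For $r\ge2$ these
hyperplanes are not level sets of $V$. The signs of the charges and the value
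of $b$ decide which parts of the walls are reached by real fields.

For complex scalars, $g$ is positive definite exactly where all
$Q_I\cdot D>0$. Sufficiency is clear from (\ref{gab}). For necessity, the
plane of each complex scalar contains a vector $t\ne0$ with $D'(t)=0$, and
$g(t,t)=4(Q_I\cdot D)\sum_Kt_K^2$. The stable region is therefore cut out by
the hyperplanes alone.

\subsection{$U(N)$ Fluctuations}

As in \cite{KM}, we use unitary invariance to work at a diagonal matrix. Take
first $\eta=1$ and $f=N_f-N\ge0$. Let $\Phi=(\lambda,0)$, where
$\lambda=\diag(\lambda_1,\dots,\lambda_N)$ has distinct positive entries. For
$\sigma=\pm1$ define
\begin{equation}
h^\sigma_{ij}=\lambda_i^2+\sigma\lambda_i\lambda_j+\lambda_j^2+b,\qquad
d_i=h^-_{ii},\qquad E_i=h^+_{ii}.
\end{equation}
The $d_i=\lambda_i^2+b$ are the eigenvalues of $D=\Phi\Phi^\dagger+b$. Write a
fluctuation as $\delta=(X,Y)$, with $X=Z^++Z^-$ and
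$(Z^\pm)^\dagger=\pm Z^\pm$. It changes $D$ by $L+\delta\delta^\dagger$, where
$L=\lambda X^\dagger+X\lambda$. Therefore
$g(\delta,\delta)=2\tr L^2+4\tr D\delta\delta^\dagger$ and
$C(\delta,\delta,\delta)=12\tr L\delta\delta^\dagger$.

Now insert $L_{ij}=\sum_\sigma(\lambda_j+\sigma\lambda_i)Z^\sigma_{ij}$. The
mixed terms $Z^+Z^-$ cancel in $g$, and we get
\begin{align}
\tfrac14g&=\sum_{i,j,\sigma}h^\sigma_{ij}|Z^\sigma_{ij}|^2
+\sum_{i,a}d_i|Y_{ia}|^2,\label{gUN}\\
\tfrac18C&=\sum_{i,j,l}\ \sum_{\sigma_1\sigma_2\sigma_3=1}
(\sigma_1\lambda_i+\sigma_2\lambda_j+\sigma_3\lambda_l)\,
Z^{\sigma_3}_{ij}Z^{\sigma_1}_{jl}Z^{\sigma_2}_{li}
+\tfrac32\tr LYY^\dagger .\label{CUN}
\end{align}
In particular,
$\det g=4^{2NN_f}\prod_id_i^{2f}\prod_{i,j}h^+_{ij}h^-_{ij}$. To first order
only the modes $Z^+_{ii}$ change the singular values. Hence
$|\theta|^2=\sum_i\tau_i^2/E_i$, where
\begin{equation}
\tau_i=\frac12\frac{\partial\log|\det g|}{\partial\lambda_i}
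=\frac{2f\lambda_i}{d_i}
+\sum_{j,\sigma}\frac{2\lambda_i+\sigma\lambda_j}{h^\sigma_{ij}} .
\end{equation}

The value of $|C|^2$ is unchanged if $(g,C)$ is replaced by $(g/4,C/8)$. It
is one sixth of the sum over the six pairings between two copies of
(\ref{CUN}), taken with the inverse of (\ref{gUN}):
\begin{equation}
\langle Z^\sigma_{ij}Z^{\sigma'}_{kl}\rangle
=\frac{\sigma\,\delta_{\sigma\sigma'}\delta_{il}\delta_{jk}}{h^\sigma_{ij}},
\qquad
\langle Y_{ia}\bar Y_{jc}\rangle=\frac{2\delta_{ij}\delta_{ac}}{d_i}.
\end{equation}
For the $ZZZ$ term, each of the three pairings that reverse the cyclic order
gives $\sum_{i,j,l}A_{ijl}$, where
\begin{equation}
A_{ijl}=\sum_{\sigma_1\sigma_2\sigma_3=1}
\frac{(\sigma_1\lambda_i+\sigma_2\lambda_j+\sigma_3\lambda_l)^2}
{h^{\sigma_3}_{ij}h^{\sigma_1}_{jl}h^{\sigma_2}_{li}} .
\end{equation}
The other three force $i=j=l$. The $LYY^\dagger$ term has a single nonzero
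pairing. We conclude that
\begin{equation}\label{RUN}
4R=\frac12\sum_{i,j,l}A_{ijl}+\frac12\sum_iA_{iii}
+\frac{3f}{2}\sum_{i,j,\sigma}
\frac{(\lambda_i+\sigma\lambda_j)^2}{d_id_j\,h^\sigma_{ij}}
-\sum_i\frac{\tau_i^2}{E_i}.
\end{equation}
For $N=1$ this is (\ref{R1}) with $m=2N_f$.

\emph{Formula (\ref{RUN}) holds for every $\eta$, with $\lambda_i^2$ the
eigenvalues of $\Phi\eta\Phi^\dagger$.} To see this, complexify the potential
to $\tr(\Phi\tilde\Phi+b)^2$. The right side of (\ref{RUN}) is symmetric in
the $\lambda_i$ and even in each of them. It is therefore a rational function
of $(\Phi,\tilde\Phi)$, and so is (\ref{basic}). The two agree on the real form
$\tilde\Phi=\Phi^\dagger$, hence identically, and hence on the real form
$\tilde\Phi=\eta\Phi^\dagger$. If $N_f<N$ one exchanges $N$ with $N_f$ and uses
the eigenvalues of $\tilde\Phi\Phi$, since $\tr(\tilde\Phi\Phi+b)^2$ differs
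from $V$ by a constant.

For $b\ne0$ there are three kinds of degeneracy. At their generic points,
\begin{equation}\label{resUN}
\begin{aligned}
d_i\to0:&\quad d_i^2R\to-\tfrac14(2f+1)(f-1),\\
h^\sigma_{ij}\to0\ (i\ne j):&\quad (h^\sigma_{ij})^2R\to\tfrac18,\\
E_i\to0:&\quad E_i^2R\to-\tfrac32\lambda_i\,(\tau_i-3\lambda_i/E_i).
\end{aligned}
\end{equation}
In the first line only terms with all indices equal contribute, so it follows
from (\ref{R1}) with $m=2f+2$. In the second, the coefficient of
$(h^\sigma_{ij})^{-2}$ in $4R$ is
\[
\Big(\frac32-1\Big)\Big[\frac{(2\lambda_i+\sigma\lambda_j)^2}{E_i}
+\frac{(2\lambda_j+\sigma\lambda_i)^2}{E_j}\Big].
\]
The bracket equals $1$, because
$E_i=(2\lambda_i+\sigma\lambda_j)(\lambda_i-\sigma\lambda_j)$ on the wall. In
the third, the terms $9\lambda_i^2/E_i^3$ cancel. The remaining coefficient is
nonzero, since it tends to $\frac34(2f+1)$ when the other $\lambda_j$ become
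large. This last wall is $d_i=2b/3$, the matrix version of $V=4b^2/9$. The
walls $h^\sigma_{ij}=0$ involve two eigenvalues and first appear at $N=2$.

\section{Vacuum Phenomenologies}

The constants in (\ref{res}) and in the first two lines of (\ref{resUN}) have
a common origin. Let $V$ be any smooth function. Let $T$ be the kernel of $g$
at a point $x_0$, and suppose that $C(T,T,T)=0$ there. For $\xi\in\RR^m/T$,
put $C_\xi=C(\xi,\cdot,\cdot)|_T$ and $P(\xi)=\det C_\xi$. Let $\Box$ be the
Laplacian of the nondegenerate form that $g(x_0)$ induces on $\RR^m/T$.
\emph{If $P(\xi)\ne0$, then}
\begin{equation}\label{cube}
R(x_0+\epsilon\xi)=-\frac{9}{4\epsilon^2}\,
\frac{\Box P^{1/3}}{P^{1/3}}(\xi)+O(\epsilon^{-1}).
\end{equation}

For the proof, fix a basis $t_a$ of $T$ and a basis $v_\mu$ of a complement.
At $x_0+\epsilon\xi$, make the $t_a$ orthogonal to the $v_\mu$ by adding
$O(\epsilon)$ multiples of the $v_\mu$. In this frame
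\[
g_{\mu\nu}=g_{\mu\nu}(x_0)+O(\epsilon),\qquad
g_{ab}=\epsilon\,(C_\xi)_{ab}+O(\epsilon^2),\qquad C_{abc}=O(\epsilon).
\]
The components of $C$ with zero, one or three Latin indices contribute
$O(\epsilon^{-1})$ to $|C|^2$. Up to the same error, those with two contribute
\[
3\epsilon^{-2}g^{\mu\nu}\tr(C_\xi^{-1}C_{v_\mu}C_\xi^{-1}C_{v_\nu})
=-3\epsilon^{-2}\,\Box\log|P| .
\]
Moreover $\theta_a=O(1)$ and
$\theta_\mu=\epsilon^{-1}\partial_\mu\log|P|+O(1)$. Thus
\[
4\epsilon^2R=-3\,\Box\log|P|
-g^{\mu\nu}\,\partial_\mu\log|P|\,\partial_\nu\log|P|+O(\epsilon),
\]
which is (\ref{cube}). The same frame shows, with no assumption on
$C(T,T,T)$, that
\begin{equation}\label{order}
\det g(x_0+\epsilon\xi)=c\,\epsilon^{\dim T}\det C_\xi
+O(\epsilon^{\dim T+1}),\qquad c\ne0 .
\end{equation}

Suppose first that $g$ has constant corank $k\ge2$ along a hypersurface $u=0$,
with $u'\ne0$, and that $\det g$ vanishes there to order exactly $k$. Constant
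rank implies that $C_\xi=0$ for $\xi$ tangent to the hypersurface, so
$C_\xi=u'(\xi)\,\omega$ for a bilinear form $\omega$ on $T$. By (\ref{order}),
$\omega$ is nondegenerate. The symmetry of $C$ gives
$u'(t)\,\omega(t',\cdot)=u'(t')\,\omega(t,\cdot)$ for $t,t'\in T$, and $k\ge2$
then forces $u'|_T=0$. So (\ref{cube}) applies with $P\propto u'(\xi)^k$, and
along any transversal line
\begin{equation}
u^2R\to\tfrac14\,k(3-k)\,g^{\mu\nu}\partial_\mu u\,\partial_\nu u .
\end{equation}
The factor $k(3-k)$ thus appears in every Hessian geometry with such a wall.
Its zero at $k=3$ explains the value $\beta=0$ found for four scalars in
\cite{BT2}. It also explains the exceptions $m_i=4$ in (\ref{den}) and
$N_f=N+1$ in (\ref{resUN}).

Next consider any compact gauge group, representation and superpotential. The
potential is $V=|\mathcal D|^2$, where $\mathcal D$ collects the $D$-terms and
the real and imaginary parts of the $F$-terms. At a supersymmetric vacuum,
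$g(\xi,\xi)=2|y|^2$ with $y=\mathcal D'(\xi)$. Also $T=\ker\mathcal D'$ and
$C_\xi=2\,y\cdot\mathcal D''|_T$, so that $C(T,T,T)=0$. Since
$V=\epsilon^2|y|^2+O(\epsilon^3)$, equation (\ref{cube}) becomes
\begin{equation}\label{vac}
\lim_{\epsilon\to0}VR=-\frac98\,|y|^2\,\frac{\nabla^2P^{1/3}}{P^{1/3}},
\qquad P(y)=\det\big(y\cdot\mathcal D''|_T\big),
\end{equation}
whenever $P(y)\ne0$. Here $\nabla^2$ is the Euclidean Laplacian on the image
of $\mathcal D'$.

For a general theory, $P\not\equiv0$ is a hypothesis to be checked. For the
abelian potentials (\ref{Vab}) it is tied to wall crossing. \emph{Let $-b$ lie
in the cone of the charges. Then $b$ lies on no phase boundary if and only if
$\det g$ vanishes to order exactly $m-r$ at every supersymmetric vacuum. In
that case $P\not\equiv0$ at every such vacuum, and (\ref{vac}) holds in generic
directions.}

On a phase boundary, some vacuum has nonzero fields whose charges span a
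proper subspace. There $\dim T>m-r$, and by (\ref{order}) the order exceeds
$m-r$. Off the boundaries, $D'$ is onto and $\dim T=m-r$ at every vacuum.
Comparing (\ref{det}) with (\ref{order}) gives
\begin{equation}\label{PK}
P(y)={\rm const}\cdot\prod_iy_i^{m_i}\,\det K(y),\qquad
K(y)=\sum_i\frac{s_i\,e_ie_i^T}{y_i},
\end{equation}
where $y_i=e_i\cdot y$ and the constant is nonzero. We must show that
$\det K\not\equiv0$. Positivity does not suffice for this, because the charges
need not lie in a half space. The same type of determinant governs the dual
defect of toric varieties, where its vanishing is known to involve
subconfigurations with zero sum \cite{defect}. We give a direct argument.

The matrix $K$ is the Hessian of $\phi(y)=\sum_is_iy_i\log|y_i|$. Suppose that
$\det K\equiv0$, and work in a small open set where $K$ has constant rank. The
fibres of $\nabla\phi$ are pieces of affine subspaces, a classical fact
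\cite{HN}. Indeed, their tangent space $\ker K$ is the normal space to the
image of $\nabla\phi$, and so it is constant along each fibre. Hence there are
$y$ and $z\ne0$ with $K(y+tz)z=0$ for small $t$. By rationality this holds
identically in $t$, and therefore
\[
0=\lim_{t\to\infty}t\,K(y+tz)z=\sum_{e_i\cdot z\ne0}s_ie_i .
\]
The vacuum equation now reads $-b=\sum_{Q_I\cdot z=0}Q_Ix_I^2$. This puts $b$
on a phase boundary, a contradiction. The criterion is proved.

For one $U(1)$ with positive charges, (\ref{R1}) displays the jump across the
boundary. As $x$ tends to a minimum of $V$,
\begin{equation}
VR\to\begin{cases}
-(m-1)(m-4)/8,& b<0,\\
-(m-1)(m-2)/12,& b=0,\\
0,& b>0 .
\end{cases}
\end{equation}
For general $r$, Carath\'eodory's theorem shows that each supersymmetric phase
has vacua in which only $r$ scalars, with independent charges, are nonzero.
Let $J$ label their lines. By (\ref{PK}), $P\propto\prod_iy_i^{\kappa_i}$, with
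$\kappa_i=m_i-1$ on $J$ and $\kappa_i=m_i$ elsewhere. Thus
\begin{equation}\label{vertex}
\lim VR=\frac{|y|^2}{8}\Big[3\sum_i\frac{\kappa_i}{y_i^2}
-\Big|\sum_i\frac{\kappa_ie_i}{y_i}\Big|^2\Big].
\end{equation}
For complex scalars all $m_i$ are even. If the bracket vanishes identically,
its double poles force all $\kappa_i=3$. Then $J$ contains every line, and all
$m_i=4$. The remaining sum $\sum_{i\ne j}G_{ij}/(y_iy_j)$ vanishes only if the
$e_i$ are orthogonal. Hence $R$ diverges like $1/V$ at these vacua in every
abelian model of complex scalars, except for decoupled copies of the model
with four real scalars.

Finally, we classify the configurations that are noninteracting in the sense
of \cite{BT2} throughout field space. \emph{Let all $m_i\ge2$, as is the case
for complex scalars, and fix any $b$. Then $R$ vanishes on an open set if and
only if (i) $b=0$, (ii) all $m_i=2$, and (iii) the $e_i$ are mutually
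orthogonal. In that case the metric is flat.}

If $R$ vanishes on an open set, it vanishes as a rational function of $s$. Fix
$i$, and extend $\{i\}$ to a maximal set $J$ of mutually orthogonal lines. By
maximality every $d_j$ is nonconstant on the corresponding slice, so
(\ref{slice}) applies. Send the $s_l$ with $l\in J\setminus\{i\}$ to infinity
along a generic ray. Only the $i$-th term of (\ref{slice}) survives, and within
it only those $j$ for which $e_j$ is orthogonal to all these $e_l$. For such
$j$ we have $d_j=e_j\cdot b+G_{ij}s_i$ with $G_{ij}\ne0$. Letting
$s_i\to\infty$ now gives
\[
4s_i^2R\to-\tfrac13\kappa(\kappa-1),
\]
where $\kappa\ge m_i-1$ is the sum of the surviving $\kappa_j$. Hence $m_i=2$.

By (\ref{res}) at fixed $b$, the curvature then has a double pole on $d_i=0$
unless $e_i$ is orthogonal to $b$ and to all other $e_j$. Since the $e_i$ span
$\RR^r$, conditions (i)--(iii) follow. Conversely, under these conditions the
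metric is a product of two-dimensional metrics, and each of them is flat by
(\ref{R1}).

\end{document}
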